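\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title[Eigenvalues of a three-dimensional magnetic operator]{Eigenvalues
of order $h$ for a three-dimensional magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet realization of $H^h=(-ih\nabla-\vec A)^2$ in an
open subset of $\RR^3$, for a confining magnetic field $\vec B$ without
zeros. When $|\vec B|$ has a unique, non-degenerate minimum $b_0$, we
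determine modulo $\OO(h^\infty)$ every eigenvalue in $[0,\beta h]$, for a
fixed $\beta>b_0$, by a Bohr--Sommerfeld rule with three quantum numbers.
The rule remains valid, higher Landau levels included, as long as the
bounce and drift motions take place in simple wells. With no assumption on
the critical points of $|\vec B|$, we show that Schr\"odinger operators
along the field lines give, up to an energy shift $\OO(h^2)$, the
low-lying eigenvalues and the Riesz means in the whole confined range.
\end{abstract}

\maketitle

\section{Preliminaries and main results}

\subsection{Main assumptions}
Let $\Omega\subset\RR^3$ be open and $\vec A\in C^\infty(\Omega,\RR^3)$.
Our subject is the part of order $h$, as $h\to0$, of the spectrum of the
Dirichlet realization of
\[
H^h=\sum_{i=1}^3\left(hD_{X_i}-A_i(X)\right)^2 .
\]
Write $\vec B=\operatorname{rot}\vec A$, $b=|\vec B|$, $b_0=\inf b$ and
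$\vec n=\vec B/b$. Throughout the paper we suppose that, for some $b_1$ and
some open set $\Omega_1\subset\subset\Omega$,
\begin{gather}
0<b_0<b_1,\qquad b\geq b_1\ \text{ on }\Omega\setminus\Omega_1,\label{ass1}\\
\operatorname{rot}\vec n\ \text{ is bounded on }\Omega.\label{ass2}
\end{gather}
Condition \eqref{ass2} is automatic if $\Omega$ is bounded and $\vec A$ is
smooth on $\bar\Omega$. It also follows from the bound
$|\nabla\vec B|\leq C(1+b)$, which is used in \cite{HK14,HKRV} to locate
the essential spectrum. The following hypothesis of Helffer and Kordyukov
\cite{HK} is \emph{not} a standing assumption:
\begin{equation}\label{ass3}
b\text{ attains its minimum at a single point }X_0,\quad
\operatorname{Hess}b(X_0)>0 .
\end{equation}

Let $s\mapsto\gamma_X(s)$ be the integral curve of $\vec n$ through $X$,
and put $b'=\vec n\cdot\nabla b$, $b''=\vec n\cdot\nabla b'$. For
$\beta_*\in(b_0,b_1]$ consider the condition
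\begin{itemize}
\item[(M)] $b''>0$ on $\Sigma=\{b<\beta_*,\ b'=0\}$.
\end{itemize}
Then $\Sigma$ is a surface transversal to $\vec B$. For $X\in\Sigma$ and
$b(X)\leq E<\beta_*$, the action of the bounce motion along $\gamma_X$ is
\[
\mathcal J(E,X)=\frac2\pi\int\big(E-b(\gamma_X(s))\big)^{1/2}\,ds,
\]
where we integrate over the component of $\{b\circ\gamma_X\leq E\}$
containing $0$. Solving $\mathcal J(E,X)=I$ for $E$ gives a function
$e(I,X)<\beta_*$, defined on an open subset of $[0,\infty)\times\Sigma$.
The level curves of $e(I,\cdot)$ are the drift orbits. The second condition
is
\begin{itemize}
\item[(D)] for every $I\geq0$, the function $e(I,\cdot)$ has at most one
critical point, and this point is non-degenerate.
\end{itemize}
We call $\beta_*$ \emph{regular} if (M) and (D) hold. In that case define
$\mathcal E(I,\Phi)\in[\min e(I,\cdot),\beta_*)$ by
\[
\text{flux of $\vec B$ through }\{X\in\Sigma: e(I,X)\leq\mathcal E(I,\Phi)\}
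=\pi\Phi .
\]
Lemma~\ref{l:geom} shows that $e$ and $\mathcal E$ are smooth, up to $I=0$
and $\Phi=0$.

\subsection{Main statements}
We write $\lambda_0(T)\leq\lambda_1(T)\leq\ldots$ for the min-max values of
a semibounded operator $T$, and $\NN=\{0,1,\ldots\}$. If $\beta<b_1$ and $h$
is small, the spectrum of $H^h$ in $[0,\beta h]$ is discrete.

\begin{thm}\label{t:main}
Under \eqref{ass3}, every $\beta_*>b_0$ close enough to $b_0$ is regular.

Let $\beta_*$ be any regular number and $b_0<\beta<\beta'<\beta_*$. For
$k\in\NN$ put
\[
F_{k,0}(I,\Phi)=(2k+1)\,\mathcal E\Big(\frac{I}{\sqrt{2k+1}},\Phi\Big),
\qquad \Delta_k=\{F_{k,0}\leq\beta'\}.
\]
There exist real functions
$F_k(I,\Phi;h)\sim\sum_{\ell\in\NN}h^\ell F_{k,\ell}(I,\Phi)$, with
coefficients smooth near $\Delta_k$, with the following property. Arrange
the numbers
\[
\mu^h_{j,k,m}=hF_k\big((2j+1)h^{1/2},(2m+1)h;h\big),\qquad j,k,m\in\NN,
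\]
for which $((2j+1)h^{1/2},(2m+1)h)\in\Delta_k$, in a sequence
$\mu_0^h\leq\mu^h_1\leq\ldots$, completed by $+\infty$. Then
\[
\lambda_n(H^h)=\mu_n^h+\OO(h^\infty),
\]
uniformly for all $n$ such that $\min(\lambda_n(H^h),\mu^h_n)\leq\beta h$.
\end{thm}

The number of these eigenvalues is of order $h^{-3/2}$. Only integer powers
of $h$ occur in $F_k$. Hence the classical function $\mathcal E$ alone gives
all of them with a uniform error $\OO(h^2)$:
\[
\mu^h_{j,k,m}=(2k+1)h\,\mathcal E\Big((2j+1)\sqrt{\tfrac{h}{2k+1}},\,(2m+1)h\Big)
+\OO(h^2).
\]

\begin{remark}
With $a=\frac12b''(X_0)$ and $d=\det\operatorname{Hess}b(X_0)$, the
quadratic approximation of $b$ gives
\[
\mathcal E(I,\Phi)=b_0+a^{1/2}I+\frac1{2b_0}\Big(\frac d{2a}\Big)^{1/2}\Phi
+\OO(I^2+\Phi^2).
\]
Taking $j=k=0$ and $m$ fixed, we recover, for some constant $\nu$,
\begin{equation}\label{e:old}
\lambda_m(H^h)=hb_0+h^{3/2}a^{1/2}
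+h^2\Big[\frac1{2b_0}\Big(\frac d{2a}\Big)^{1/2}(2m+1)+\nu\Big]+\OO(h^{5/2}).
\end{equation}
\end{remark}

\begin{remark}\label{r:ex}
Theorem~\ref{t:main} can cover the whole confined range, with arbitrarily
many Landau levels. For $|X_3|<1$ put
$\alpha=(\frac{X_1}{1+X_3},\frac{X_2}{1-X_3})$, $r=(1+|\alpha|^2)^{1/2}$ and
\[
\vec B=r^{-1}\phi(\alpha)\,\nabla\alpha_1\times\nabla\alpha_2,
\qquad \Omega=\{b<b_1+1\},
\]
where $\phi>0$ tends to infinity with $|\alpha|$. The field lines are
straight, $ds=r\,dX_3$ on them, and $b=\phi/(1-X_3^2)$. So (M) holds. For
$\phi=r^N$ we have $b_0=1$ and $\mathcal J=\frac2\pi rE^{1/2}\jmath(r^N/E)$,
where $\jmath(u)=\int_{-1}^1(1-\frac u{1-z^2})_+^{1/2}dz$. Since
$\jmath'<0$, $\jmath'\leq-\jmath/2$ and $r^N/E\geq1/b_1$, we get
$\partial_r\mathcal J<0$ for $N>2b_1$. Then $\partial_re>0$, and
$\beta_*=b_1$ is regular.
\end{remark}

\begin{remark}\label{r:sharp}
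Under \eqref{ass3} alone, no formula of this kind can hold up to $b_1$. If
$F_{0,0}$ has positive partial derivatives, the formula forces
$\lim h^{3/2}\#\{n:\lambda_n(H^h)\leq\lambda h\}$ to be smooth in
$\lambda\in(b_0,\min(\beta,3b_0))$. By the Weyl law \cite{De}, this limit is
$\frac1{2\pi^2}\int b(\lambda-b)_+^{1/2}dX$. In Remark~\ref{r:ex}, let $\phi$
have a second non-degenerate local minimum $b_2\in(b_0,\min(b_1,3b_0))$, with
no other critical point on that level. Then the integral has a singularity
$c(\lambda-b_2)_+^2$ with $c>0$.
\end{remark}

The next two theorems require only \eqref{ass1} and \eqref{ass2}. For
$X\in\Omega_1$, let $L_{k,X}$ be the Dirichlet realization of
\[
-h\,\partial_s^2+(2k+1)\,b(\gamma_X(s))
\]
on the largest interval around $s=0$ on which $\gamma_X(s)\in\Omega_1$. This
interval may be unbounded. Write $\varphi(L_{k,X})(s,s')$ for the integral
kernel of $\varphi(L_{k,X})$, and set
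\[
R^h(\lambda)=\sum_n\Big(\lambda-\frac{\lambda_n(H^h)}h\Big)_+,\quad
\mathcal R^h(\lambda)=\frac1{2\pi h}\sum_k\int_{\Omega_1}
(\lambda-L_{k,X})_+(0,0)\,b\,dX .
\]

\begin{thm}\label{t:riesz}
For every $\beta<b_1$ there exist $C,h_0>0$ such that, for $h\in(0,h_0]$
and all $\lambda\leq\beta$,
\[
\mathcal R^h(\lambda-Ch)\leq R^h(\lambda)\leq\mathcal R^h(\lambda+Ch).
\]
\end{thm}

There is no additive remainder, so the estimate stays precise at the bottom
of the spectrum.

\begin{thm}\label{t:low}
Let $\Lambda^h=\inf_{X\in\Omega_1}\lambda_0(L_{0,X})$. There exist
$C,c,h_0>0$ such that, for $h\in(0,h_0]$ and $0\leq m\leq c/h$,
\[
-Ch^2\leq\lambda_m(H^h)-h\Lambda^h\leq C(m+1)h^2 .
\]
\end{thm}

By \eqref{e:old}, the power $h^2$ is optimal. We stress that, above the
regular range, our results concern Riesz means and do not determine
individual eigenvalues to this accuracy.

\subsection{History of the problem}
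The leading term $hb_0$ of $\lambda_0(H^h)$ is due to Helffer and Mohamed
\cite{HM}. Under \eqref{ass3}, Helffer and Kordyukov \cite{HK} constructed
quasimodes for fixed $(j,k,m)$. They deduced the upper bound in
\eqref{e:old} with remainder $\OO(h^{9/4})$, and conjectured the lower
bound. The conjecture was proved by Helffer, Kordyukov, Raymond and V\~u
Ng\d{o}c \cite{HKRV}, using three Birkhoff normal forms. Their first form
leaves two degrees of freedom, and applies below $\beta h$ when
$\{b\leq\beta\}$ lies in a small ball. The second applies below
$b_0h+\OO(h^{1+\delta})$, $\delta>0$. The third gives, modulo
$\OO(h^\infty)$, the $\OO(h^{-1/2})$ eigenvalues below
$b_0h+ca^{1/2}h^{3/2}$, $c<3$, which are those with $j=k=0$. Morin \cite{Mo}
extended the method to fields of constant rank in any dimension, with
similar windows. Theorem~\ref{t:main} replaces these shrinking windows by one
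of order $h$, as was known in dimension two \cite{HK2,RV}. To do so we
average over whole bounce orbits, instead of expanding at the bottom of the
longitudinal well.

The three actions are the classical adiabatic invariants \cite{No}; see
\cite{Ma} for a formal quantum theory. Canonical forms and Weyl-type
asymptotics with sharp remainders were obtained by Ivrii \cite{Iv,Iv2}. A
calculus with the two Planck constants $h^{1/2}$ and $h$ was suggested in
\cite[Section~5.2]{HK14} and used in \cite{HKRV,Mo}. Our metaplectic
reduction follows \cite{HK,HK2}. The separation of the Landau levels is a
version of space-adiabatic perturbation theory \cite{PST}, and the averaging
goes back to \cite{We,HR}. The proof of Theorem~\ref{t:riesz} uses the
Berezin--Lieb coherent state argument. Keeping the motion along the field
lines quantum in this argument is an idea of Lieb, Solovej and Yngvason
\cite{LSY}, who treated a constant field. For variable fields, Erd\H os and
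Solovej \cite{ES} found the leading term of the Riesz means of the Pauli
operator.

Section~\ref{s:flux} introduces flux coordinates and a model operator on
$\RR^3$. Section~\ref{s:landau} separates its Landau levels.
Theorem~\ref{t:main} is proved in Section~\ref{s:BS}, and
Theorems~\ref{t:riesz} and~\ref{t:low} in Section~\ref{s:general}. The
appendix contains a lemma on action-angle variables.

\section{Preliminaries for the proofs: Flux coordinates}\label{s:flux}

\subsection{A lower bound}
Let $Q^h$ be the quadratic form of $H^h$, and let $A,n$ be the one-forms
dual to $\vec A,\vec n$. With $\nabla_A u=du-ih^{-1}Au$ we have
\[
d\operatorname{Im}(\bar u\nabla_A u)
=\operatorname{Im}(\overline{\nabla_A u}\wedge\nabla_A u)-h^{-1}|u|^2dA,
\qquad dA\wedge n=b\,dX .
\]
Multiply the first identity by $n$ and use the Stokes formula and
\eqref{ass2}. For $u\in C_c^\infty(\Omega)$ this gives
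$h\int b|u|^2\leq Q^h(u)+Ch\|u\|Q^h(u)^{1/2}$, whence (compare \cite{HM})
\begin{equation}\label{e:lb}
Q^h(u)\geq h(1-Ch^{1/2})\int b|u|^2 .
\end{equation}
The argument applies equally to a Riemannian metric. We also use the IMS
formula
\begin{equation}\label{e:IMS}
Q^h(\chi u)=\operatorname{Re}\langle H^hu,\chi^2u\rangle+h^2\|u\nabla\chi\|^2 .
\end{equation}
For $\beta<b_1$ the set $\{b\leq\beta\}$ is compact. So \eqref{e:lb},
\eqref{e:IMS} and the Rellich theorem show that the spectrum in
$[0,\beta h]$ is discrete for small $h$.

\subsection{Flux charts}
A \emph{flux chart} is a simply connected open set $U\subset\Omega$ with
coordinates $(q_1,q_2,t)$ such that $\partial_t=\vec n$ and
$dA=dq_2\wedge dq_1$. After a gauge transformation, $A=q_2\,dq_1$ on $U$.

Let $\Sigma_0\cong\RR^2$ be a surface transversal to $\vec B$. On it
$dA=\rho\,du_2\wedge du_1$ with $\rho\neq0$, and we put $q_1=u_1$,
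$q_2=\int_0^{u_2}\rho\,du_2$. Suppose that $(X,t)\mapsto\gamma_X(t)$ is
injective on an open subset of $\Sigma_0\times\RR$ whose fibres are
intervals containing $0$. Its image is then a flux chart, because $dA$ is
closed and annihilated by $\vec n$. In particular, every point lies in a
\emph{box}, by which we mean a flux chart $D\times J$, with $D$ a disc and
$J\ni0$ an interval, relatively compact in a larger flux chart.

\begin{lem}\label{l:geom}
If $\beta_*$ is regular, then $e$ and $\mathcal E$ are well defined and
smooth, and $\{b<\beta_*\}$ is a flux chart in which $\Sigma=\{t=0\}$. Under
\eqref{ass3}, every $\beta_*>b_0$ close enough to $b_0$ is regular.
\end{lem}

\begin{proof}
Assume (M). Then $b'$ has at most one zero on any arc of a field line
contained in $\{b<\beta_*\}$. No half-line stays in $\{b\leq E\}$ for
$E<\beta_*$. Indeed, $b$ would be eventually monotone on it, hence constant
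on its limit set, and there $b'=b''=0$. So each maximal arc in
$\{b<\beta_*\}$ meets $\Sigma$ exactly once. Lemma~\ref{l:aa}, applied to
$\tau^2+b(\gamma_X(s))$ with parameter $X\in\Sigma$, shows that $e$ is
smooth. The sets $\{e\leq E\}$, $E<\beta_*$, are compact.

If (D) also holds, then $b|_\Sigma=e(0,\cdot)$ is a proper map to
$[b_0,\beta_*)$ whose only critical point is a non-degenerate minimum. Thus
$\Sigma\cong\RR^2$, and the construction above gives the chart. Flux becomes
area in $(q_1,q_2)$, so Lemma~\ref{l:aa}, applied to $e$ with parameter $I$,
shows that $\mathcal E$ is smooth.

Under \eqref{ass3}, the set $\{b<\beta_*\}$ shrinks to $X_0$ as
$\beta_*\downarrow b_0$, and $b''(X_0)>0$. This gives (M). For small $I$, the
Hessian of $e(I,\cdot)$ is positive definite in a fixed coordinate disc
around $X_0$, since this is so for $I=0$. As $\{e<\beta_*\}$ shrinks to
$(0,X_0)$, (D) follows.
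\end{proof}

\subsection{The model operator}
In a flux chart $b\,dX=dq_1dq_2dt$, so the Euclidean metric reads
\begin{equation}\label{e:metric}
g=(dt+\sigma_1dq_1+\sigma_2dq_2)^2+b^{-1}\sum_{i,j=1}^2G_{ij}\,dq_idq_j,
\qquad G>0,\quad\det G=1 .
\end{equation}
Given a compact set $K\subset U$, take $\chi\in C_c^\infty(U,[0,1])$ equal
to $1$ near $K$. Replace $\sigma$, $\log G$ and $b$ by $\chi\sigma$,
$\chi\log G$ and $\chi b+(1-\chi)b_1$, keeping the same letters. Then
\eqref{e:metric} is a metric on $\RR^3$, constant outside a compact set, for
which the field $dq_2\wedge dq_1$ has intensity $b\geq b_0$. The
\emph{model operator} $P\geq0$ is $h^{-1}$ times the magnetic Laplacian of
this metric with potential $q_2\,dq_1$. It coincides with $H^h/h$ near $K$.

For semibounded families of operators, write $T\simeq_\beta T'$ if
\[
\min(\lambda_n(T),\beta)=\min(\lambda_n(T'),\beta)+\OO(h^\infty)
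\quad\text{uniformly in }n\leq h^{-2}.
\]
A \emph{quasimode} of $T$ below $\beta$ is a family $(\psi,\mu)$ with
$\|\psi\|=1$, $\mu\leq\beta$ and $(T-\mu)\psi=\OO(h^\infty)$.

\begin{lem}\label{l:comp}
Let $V$ be uniformly bounded. Suppose that each quasimode of $T$ below
$\beta$ satisfies $V^*V\psi=\psi+\OO(h^\infty)$ and
$(T'-\mu)V\psi=\OO(h^\infty)$, and that the same holds for $(T',T,V^*)$ in
place of $(T,T',V)$. Then $T\simeq_\beta T'$.
\end{lem}

\begin{proof}
If $\lambda_n(T)\leq\beta$, take orthonormal quasimodes for
$\lambda_0(T),\ldots,\lambda_n(T)$. Since $n\leq h^{-2}$, their images under
$V$ span a space of dimension $n+1$ on which
$T'\leq\lambda_n(T)+\OO(h^\infty)$. Apply the min-max principle, and then
exchange $T$ and $T'$.
\end{proof}

\begin{lem}\label{l:model}
Let $\beta_*$ be regular, $\beta<\beta_1<\beta_*$, and let $P$ be the model
for $U=\{b<\beta_*\}$ and $K=\{b\leq\beta_1\}$. Then $H^h/h\simeq_\beta P$.
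\end{lem}

\begin{proof}
For both operators $b>\beta_1$ outside $K$. Let $\psi$ be a quasimode of
either of them below $\beta$. Let $\theta$ be smooth, zero near
$\{b\leq\beta\}$ and equal to $1$ outside a compact set. By \eqref{e:lb} and
\eqref{e:IMS},
\[
h^{-1}Q^h(\theta\psi)+\|\theta\psi\|^2\leq Ch\|\psi\nabla\theta\|^2+\OO(h^\infty).
\]
Iterating with nested cut-offs, we see that the left side is
$\OO(h^\infty)$. So Lemma~\ref{l:comp} applies, with $V$ a cut-off function
supported in $K$ and equal to $1$ near $\{b\leq\beta\}$.
\end{proof}

\section{Preliminaries for the proofs: Landau levels}\label{s:landau}

\subsection{A metaplectic transformation}
Put $\eps=h^{1/2}$. After conjugation by $(\det g)^{1/4}$, the model acts in
$L^2(\RR^3)$ as
\[
P=\sum\zeta_i\,g^{ij}\zeta_j+hV_0,\qquad
\zeta=\eps^{-1}(hD_{q_1}-q_2,\,hD_{q_2},\,hD_t),\quad V_0\in C_c^\infty .
\]
The operators $x=\zeta_2$, $\xi=\zeta_1$, $y=q_1-hD_{q_2}$ and
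$\eta=hD_{q_1}$ satisfy $[x,\xi]=i$ and $[y,\eta]=ih$, and the other
commutators vanish. So a metaplectic transformation turns them into $x$,
$D_x$, $y$ and $hD_y$. Quantize $\xi,\tau,\eta$ by $D_x,\eps D_t,\eps^2D_y$.
The Weyl symbol of $P$ is then exactly
\begin{equation}\label{e:symbol}
\sum g^{ij}(y+\eps x,\eta-\eps\xi,t)\,\zeta_i\zeta_j
+\eps^2V_1(y+\eps x,\eta-\eps\xi,t),\qquad\zeta=(\xi,x,\tau),
\end{equation}
with $V_1\in C_c^\infty$. We write $v=(t,\tau)$ and $w=(y,\eta)$. In the
argument of a function on the chart, $w$ takes the place of $(q_1,q_2)$.

\subsection{Symbolic calculus}\label{s:calc}
Let $S$ be the class of symbols $a(v,w;\eps)$ which are bounded with all
their derivatives and have an expansion $\sum\eps^na_n$ in that sense. Let
$S_c$ consist of those supported in a fixed compact set. Put
$\Op(a)=a^{\rm Weyl}(t,\eps D_t,y,\eps^2D_y)$, and let $\equiv$ denote
equality modulo $\OO(h^\infty)$ in operator norm.

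The operators $\Op(a)$, $a\in S$, are uniformly bounded. They compose by the
Moyal product $\#$, with Planck constant $\eps$ in $v$ and $\eps^2$ in $w$.
Both facts extend to operator-valued symbols, and the second to polynomial
weights in $\tau$. For scalar symbols,
\[
i(a\#c-c\#a)=\eps\{a_0,c_0\}+\OO(\eps^2),\qquad
\{a,c\}=\partial_\tau a\,\partial_tc-\partial_ta\,\partial_\tau c .
\]
Call $a$ \emph{even} if its expansion is invariant under
$(\tau,\eps)\mapsto(-\tau,-\eps)$. This substitution is an automorphism of
$\#$. For real $p$ in $S$ or in $\tau^2+S$ we use three standard facts. Their
proofs \cite[Chapters 7, 8, 11]{DS} are unchanged by the second Planck
constant.

\begin{itemize}
\item[(a)] For $f\in C_c^\infty(\RR)$, $f(\Op p)=\Op(a)$, where $a_0=f(p_0)$
and $\supp a_n\subset p_0^{-1}(\supp f)$. If $p\in\tau^2+S$, then $a$
decreases rapidly in $\tau$.
\item[(b)] Let $g_s\in C_c^\infty(\RR^4)$ be a smooth real family, and
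$i\eps\,\partial_sU_s=\Op(g_s)U_s$, $U_0=1$. Then
$U_1^*\Op(p)U_1\equiv\Op(a)$, where $a-p\in S_c$ and $a_0=p_0\circ\kappa$.
Here $\kappa$ is the time-one map of the Hamiltonian flow of $g_s$ in $v$,
with $w$ frozen.
\item[(c)] For real $c\in S_c$, $e^{-i\Op c}\Op(p)e^{i\Op c}\equiv\Op(a)$,
where
$a\sim\sum_l\frac1{l!}(-i\operatorname{ad}_c)^lp=p+\eps\{p_0,c_0\}+\OO(\eps^2)$.
\end{itemize}

The expansions of $a$ are computed with $\#$ alone: from the formal resolvent
in (a), and from the Heisenberg equation with generator $g_s/\eps$ in (b). So
$a$ is even whenever $p$ and $c$ are even and $g_s$ is odd in $\tau$.

\subsection{Separation of the levels}
Quantizing \eqref{e:symbol} in $(x,\xi)$ only, we write $P=\Op(\mathbf p)$
with $\mathbf p$ operator-valued. Let $\mathcal B^s$ be the Sobolev scale of
$(D_x^2+x^2)^{1/2}$. Taylor's formula gives
$\mathbf p\sim\sum\eps^n\mathbf p_n$, with $\mathbf p_n$ polynomial in
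$(x,D_x,\tau)$. The remainder after $N$ terms is
$\OO(\eps^N\langle\tau\rangle^2)$ from $\mathcal B^{s+N+2}$ to
$\mathcal B^s$, together with its derivatives.

For operator-valued symbols, ``even'' refers to the substitution
$(x,\tau,\eps)\mapsto(-x,-\tau,-\eps)$. For vector-valued ones we also allow
an overall sign. By \eqref{e:symbol}, $\mathbf p$ is even.

\begin{prop}\label{p:landau}
Fix $M>b_0$ and let $k$ range over the integers $k\geq0$ with
$(2k+1)b_0<M$. There exist real even symbols
\[
p_k\in p_{k,0}+\eps S_c,\qquad p_{k,0}=\tau^2+(2k+1)b(w,t),
\]
and even symbols $u_k$ with values in $\mathcal S(\RR_x)$, such that
$\|u_{k,0}\|=1$ for $\tau^2\leq M$ and the following holds. Put
$P_k=\Op(p_k)$ and $\widetilde P=\bigoplus P_k$. For real
$f\in C_c^\infty((-\infty,M))$, let $W$ be the row of operators
$W_k=\Op(u_k)f(P_k)$. Then
\begin{gather}
PW\equiv W\widetilde P,\qquad W^*W\equiv f(\widetilde P)^2,\label{e:W1}\\
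WW^*\equiv f(P)^2,\qquad W\widetilde PW^*\equiv Pf(P)^2 .\label{e:W2}
\end{gather}
In particular, $P\simeq_\beta\widetilde P$ for $\beta<M$.
\end{prop}

\begin{proof}
\emph{Step 1: construction.} By \eqref{e:metric}, $\mathbf p_0$ is the Weyl
quantization of
\[
\tau^2+b\,\big\langle G^{-1}((\xi,x)-\tau\sigma),(\xi,x)-\tau\sigma\big\rangle .
\]
As $\det G=1$, its eigenvalues are the numbers $p_{k,0}$, and they are simple.
We obtain a normalized eigenfunction $\varphi_k$ from the $k$-th Hermite
function by a dilation, a quadratic phase and the Weyl translation by
$\tau\sigma$. It is smooth in $(v,w)$ and even, with sign $(-1)^k$.

We solve $\mathbf p\#u_k=u_k\#p_k$ and $u_k^*\#u_k=1$ in formal series, with
$u_{k,0}=\varphi_k$. At order $n\geq1$ the equations are
\[
(\mathbf p_0-p_{k,0})u_{k,n}=p_{k,n}\varphi_k+r_n,\qquad
2\operatorname{Re}\langle u_{k,n},\varphi_k\rangle=s_n,
\]
where $r_n$ and the real function $s_n$ depend on earlier terms only. There is
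exactly one solution with $\langle u_{k,n},\varphi_k\rangle$ real. By
uniqueness, $u_k$ and $p_k$ are even, and their terms of order $n\geq1$ vanish
for $(w,t)$ outside a fixed compact set. The series
$p_k=u_k^*\#\mathbf p\#u_k$ is real. For $l\neq k$, the series
$c=u_l^*\#u_k$ satisfies $p_l\#c=c\#p_k$. Since $p_{l,0}-p_{k,0}$ never
vanishes, $c=0$.

Multiply $u_k$ and $p_k-p_{k,0}$ by an even cut-off in $\tau$, equal to $1$
near $\{\tau^2\leq M\}$, and take Borel sums. Then \eqref{e:W1} follows from
(a). By Duhamel's formula and Fourier inversion we also get
\begin{equation}\label{e:W3}
\varphi(P)W\equiv W\varphi(\widetilde P),\qquad\varphi\in C_c^\infty(\RR).
\end{equation}

\emph{Step 2: an a priori estimate.} Suppose that $f=1$ near $[0,\beta]$. We
claim that, for small $h$, $\lambda\in[0,\beta]$ and $\phi$ in the domain of
$P$,
\begin{equation}\label{e:apriori}
\|\phi\|\leq C\big(\|(P-\lambda)\phi\|+\|W^*\phi\|\big).
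\end{equation}
Since $g^{ij}$ is uniformly positive definite,
\begin{equation}\label{e:form}
\|x\phi\|+\|D_x\phi\|+\|\eps D_t\phi\|\leq C\big(\|(P-\lambda)\phi\|+\|\phi\|\big).
\end{equation}
So if $\theta\in C_c^\infty(\RR,[0,1])$ equals $1$ on a large enough interval
around $0$, then
$\|(1-\theta(\eps D_t))\phi\|\leq\frac12(\|(P-\lambda)\phi\|+\|\phi\|)$.

The symbol $\mathbf r=\theta(\tau)(1-f(\mathbf p_0)^2)(\mathbf p_0-\lambda)^{-1}$
is bounded from $\mathcal B^{-2}$ to $L^2$, together with its derivatives.
Moreover, $\mathbf p-\mathbf p_0=\OO(\eps\langle\tau\rangle^2)$ from
$\mathcal B^1$ to $\mathcal B^{-2}$, and the principal symbol of $WW^*$ is
$\sum f(p_{k,0})^2\varphi_k\varphi_k^*=f(\mathbf p_0)^2$. Hence
\[
\big\|\Op(\mathbf r)(P-\lambda)\phi-\theta(\eps D_t)(1-WW^*)\phi\big\|
\leq C\eps\big(\|x\phi\|+\|D_x\phi\|\big).
\]
Together with \eqref{e:form} and the choice of $\theta$, this proves
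\eqref{e:apriori}.

\emph{Step 3: completeness.} Apply \eqref{e:apriori} to
$\phi=(1-WW^*)\psi$. By \eqref{e:W1}, $[P,WW^*]\equiv0$. Also, up to
$\OO(h^\infty)\|\psi\|$,
\[
\|W^*\phi\|=\|(1-f(\widetilde P)^2)W^*\psi\|
\leq C\|(\widetilde P-\lambda)W^*\psi\|\leq C\|(P-\lambda)\psi\| .
\]
Thus $\|(1-WW^*)\psi\|\leq C\|(P-\lambda)\psi\|+\OO(h^\infty)\|\psi\|$. Cut
$[0,\beta]$ into $N$ equal intervals and apply this on each spectral
subspace. The Cauchy--Schwarz inequality gives
\[
\|(1-WW^*)\mathbf 1_{[0,\beta]}(P)\|\leq CN^{-1/2}+N^{1/2}\OO(h^\infty).
\]
Since $N$ can be of the size of any power of $1/h$, the left side is
$\OO(h^\infty)$.

Now let $f$ be arbitrary. Choose $\hat f$ equal to $1$ near an interval
containing $0$ and $\supp f$, and let $\widehat W$ be the corresponding
operator. By \eqref{e:W3}, $f(P)\widehat W\equiv W$. Therefore
$f(P)^2\equiv f(P)\widehat W\widehat W^*f(P)\equiv WW^*$. The second relation
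in \eqref{e:W2} follows from the first and from \eqref{e:W3}, with
$\varphi(\mu)=\mu$ on $\supp f$. The last assertion is Lemma~\ref{l:comp} with
$V=W^*$ and $f=1$ near $[0,\beta]$.
\end{proof}

\section{Quantization of the bounce and drift motions}\label{s:BS}

\subsection{The bounce motion}
Simple wells, their energy functions and the operator $\mathcal K$ are
defined in the appendix.

\begin{prop}\label{p:avg}
Let $p$ be a real even symbol in $S$ or $\tau^2+S$. Suppose that $p_0$ is a
simple well on $\{p_0<\beta_1\}$, in the variable $v$ with parameter $w$, and
let $E(I,w)$ be its energy function. Let $\beta<\beta_1$. Then there is a real
symbol $F(I,w;h)\sim\sum h^\ell F_\ell(I,w)$ on $[0,\infty)\times\RR^2$,
constant outside a compact set, such that
\[
\Op(p)\simeq_\beta\bigoplus_{j\in\NN}F^{\rm Weyl}\big((2j+1)\eps,y,hD_y;h\big).
\]
Moreover, $F_0=E$ near $\{E\leq\beta\}$, and $F_0>\beta$ outside that set.
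\end{prop}

\begin{proof}
Fix $\beta<\beta_3<\beta_2<\beta_1$. By Lemma~\ref{l:aa} and (b), after a
unitary conjugation which keeps $p$ even, the set $\{p_0\leq\beta_2\}$ is
invariant under rotations in $v$, and $p_0=E(|v|^2,w)$ on it. On this set
$\{p_0,c\}=-2\,\partial_IE\,\partial_\vartheta c$, where $\vartheta$ is the
polar angle of $v$.

Next we conjugate by $e^{i\Op c}$, with
$c\sim\sum_{n\geq1}\eps^{n-1}c^{(n)}$. By (c), adding the term
$\eps^{n-1}c^{(n)}$ changes the conjugated symbol by
$\eps^n\{p_0,c^{(n)}\}+\OO(\eps^{n+1})$. Let $a_n$ be the coefficient of
$\eps^n$ before this term is added. Let $\chi$ be a smooth function of $p_0$,
equal to $1$ on $\{p_0\leq\beta_3\}$ and supported in $\{p_0<\beta_2\}$. Set
\[
c^{(n)}=\chi\,\mathcal Ka_n/(2\,\partial_IE).
\]
By \eqref{e:K}, this replaces $a_n$ by its angular mean on
$\{p_0\leq\beta_3\}$. Since $\mathcal K$ reverses the parity in $\tau$, an
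induction shows that $c$ is even. So we may assume that $p$ is even and that
all the $p_n$ are radial in $v$ on $\{p_0\leq\beta_3\}$. For odd $n$, $p_n$ is
there both radial and odd in $\tau$, so it vanishes.

Let $\chi_1$ be a smooth function of $p_0$ with values in $[0,1]$, equal to
$1$ near $\{p_0\leq\beta\}$ and supported in $\{p_0<\beta_3\}$. Put
$\hat p=\beta_3+\chi_1(p-\beta_3)$, so that
$\{\hat p_0\leq\beta\}=\{p_0\leq\beta\}$. Take a real
$\chi_2\in C_c^\infty$, equal to $1$ near this set and supported where
$\chi_1=1$, and put $V=\Op(\chi_2)$. Then $\Op(p-\hat p)V\equiv0$. If $T$ is
$\Op(p)$ or $\Op(\hat p)$ and $\psi$ is a quasimode of $T$ below $\beta$, then
(a) shows that $(1-V)\psi$ and $[T,V]\psi$ are $\OO(h^\infty)$.
Lemma~\ref{l:comp} gives $\Op(p)\simeq_\beta\Op(\hat p)$.

Finally, let $\mathfrak h=t^2+\eps^2D_t^2$. For
$\varphi\in C_c^\infty(\RR\times\RR^2)$, the functional calculus
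\cite[Chapter 8]{DS} shows that the Weyl symbol in $v$ of
$\varphi(\mathfrak h,w)$ has an expansion
\[
\varphi(|v|^2,w)+\sum_{\ell\geq1}\eps^{2\ell}(\mathcal D_\ell\varphi)(|v|^2,w),
\]
where the $\mathcal D_\ell$ are differential operators in $I$. Odd powers are
absent because this symbol is also radial and even. By Whitney's theorem, the
coefficients of $\hat p-\beta_3$ are smooth, compactly supported functions of
$(|v|^2,w)$. Solving the resulting triangular system and taking a Borel sum,
we find $F$ such that $F(\mathfrak h,w;h)$ has symbol $\hat p$ modulo
$\OO(h^\infty)$ in $S$. Now quantize in $w$ and decompose along the
eigenspaces of $\mathfrak h$, whose eigenvalues are $(2j+1)\eps$.
\end{proof}

\subsection{The drift motion}\label{s:drift}
The preceding proof applies word for word when $(v,\eps)$ is replaced by
$(w,h)$, and the slow variable by a parameter $I\in[0,\infty)$ which is not
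quantized. We omit the parity, which served only to remove the odd powers of
the Planck constant.

Thus let $F(I,w;h)$ be as in Proposition~\ref{p:avg}. Suppose that $F_0$ is a
simple well on $\{F_0<\beta_1\}$, in the variable $w$ with parameter $I$, and
let $\beta<\beta_1$. We obtain a real symbol
$F^\sharp(I,\Phi;h)\sim\sum h^\ell F^\sharp_\ell$ whose principal part is the
energy function of $F_0$ near the set where the latter is at most $\beta$, and
exceeds $\beta$ outside that set. All the remainders are estimated in operator
norm, uniformly in $I$. So we may take direct sums:
\begin{equation}\label{e:drift}
\bigoplus_jF^{\rm Weyl}\big((2j+1)\eps,y,hD_y;h\big)\simeq_\beta
\bigoplus_{j,m}F^\sharp\big((2j+1)\eps,(2m+1)h;h\big).
\end{equation}

\subsection{End of the proof of Theorem~\ref{t:main}}
The first assertion is in Lemma~\ref{l:geom}. Choose
$\beta'<\beta''<\beta_1<\beta_*$ and the model of Lemma~\ref{l:model}. By that
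lemma and Proposition~\ref{p:landau},
$H^h/h\simeq_{\beta'}\bigoplus_kP_k$.

By (M), each $p_{k,0}$ is a simple well on $\{p_{k,0}<\beta_1\}$, with
critical point $v=0$. For fixed $w$, the area of $\{p_{k,0}\leq\lambda\}$ is
$\pi\sqrt{2k+1}\,\mathcal J(\lambda/(2k+1),w)$. So its energy function is
$(2k+1)\,e(I/\sqrt{2k+1},w)$. By (D), this function is in turn a simple well
in $w$, and its energy function is $F_{k,0}$. Apply Proposition~\ref{p:avg} at
the level $\beta''$, and then \eqref{e:drift} at the level $\beta'$. We get
\[
H^h/h\simeq_{\beta'}\bigoplus_{j,k,m}F_k\big((2j+1)h^{1/2},(2m+1)h;h\big).
\]
The entries whose argument lies outside $\Delta_k$ exceed $\beta'-Ch$, and
there are only $\OO(h^{-3/2})$ other entries. Hence the restriction
$n\leq h^{-2}$ excludes no index occurring in the theorem, and the proof is
complete. \qed

\section{General case and operators along the field lines}\label{s:general}

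In this section only \eqref{ass1} and \eqref{ass2} are assumed. We may suppose
that $b_0<\beta<\beta'<b_1$ and $0\leq\lambda\leq\beta$.

\subsection{Localization}
For a function $a$ on $\Omega_1$ and a bounded Borel function $\varphi$ on
$[0,\infty)$ with compact support, put
\[
[a;\varphi]=\frac1{2\pi h}\sum_k\int_{\Omega_1}a(X)\,\varphi(L_{k,X})(0,0)\,b\,dX .
\]
The sum is finite and the kernels are $\OO(h^{-1/2})$. They are measurable in
$X$, because the heat kernels are lower semicontinuous in $X$. If $a$ is
supported in a box $D\times J\subset\Omega_1$, then $b\,dX=dw\,dt$ gives
\begin{equation}\label{e:box}
[a;\varphi]=\frac1{2\pi h}\sum_k\int_D\Tr\big(a_w\,\varphi(L_{k,w})\big)\,dw .
\end{equation}
Here $L_{k,w}=L_{k,(w,0)}$, and $a_w$ equals $a(w,\cdot)$ on $J$ and zero
elsewhere.

The Weyl--Titchmarsh expansion \cite[Chapter 9]{CL}, after diagonalization of
the real spectral matrix, reads
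$\varphi(L_{k,X})(s,s')=\int\varphi(\mu)\psi(s)\psi(s')\,d\varpi$. Here
$\varpi$ is a positive measure on pairs $(\mu,\psi)$, where $\psi$ is a
\emph{real} solution of $L_{k,X}\psi=\mu\psi$ vanishing at the finite
endpoints. On any bounded interval at whose ends $\chi\psi$ vanishes,
\begin{equation}\label{e:IMS1}
\int\big((\lambda-(2k+1)b)(\chi\psi)^2-h((\chi\psi)')^2\big)ds
=\int\big((\lambda-\mu)\chi^2-h(\chi')^2\big)\psi^2ds .
\end{equation}

Fix a finite smooth partition $\chi_0^2+\sum_{\alpha\geq1}\chi_\alpha^2=1$ on
$\Omega$, where $\chi_0=0$ on $\{b\leq\beta'\}$ and each $\chi_\alpha$,
$\alpha\geq1$, has compact support in a box contained in $\Omega_1$. When
working in one such box $D\times J$ we write $\chi=\chi_\alpha$, and we fix
$\tilde\chi\in C_c^\infty(J,[0,1])$ equal to $1$ near the projection of
$\supp\chi$. We use a model $P$ which coincides with $H^h/h$ on the box. We
apply Proposition~\ref{p:landau} with $M=b_1$ and with $f$ such that
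$0\leq f\leq1$, $f=1$ near $[0,\beta']$ and $\sqrt{1-f^2}$ is smooth.
Multiplication by $\chi$ has Weyl symbol $\chi(y+\eps x,\eta-\eps\xi,t)$. This
is an even operator-valued symbol with principal part $\chi(w,t)$.

Let $\mathsf g_w\in L^2(\RR_y)$ be the normalized Gaussian coherent states, so
that $\int|\mathsf g_w\rangle\langle\mathsf g_w|\frac{dw}{2\pi h}=1$. The
partial expectation in $\mathsf g_w$ convolves a symbol in $w$ with a centred
Gaussian of variance $\OO(h)$. So, for a real even symbol $a\in S$,
\begin{equation}\label{e:coh}
\langle\Op(a)\mathsf g_w,\mathsf g_w\rangle_y=\Op_t(a_0)+\eps\Op_t(a_1)+\OO(h),
\end{equation}
where $\Op_t$ is the quantization in $v$ at fixed $w$. Since $a_1$ is odd in
$\tau$, the kernel of $\Op_t(a_1)$ is antisymmetric. Hence
\begin{equation}\label{e:zero}
\Tr(\Op_t(a_1)\Gamma)=0\quad\text{if $\Gamma$ is of trace class and has a
symmetric kernel.}
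\end{equation}
This cancellation improves the errors below from $h^{1/2}$ to $h$.

\subsection{The lower bound in Theorem~\ref{t:riesz}}
Let $\lambda'=\lambda-C_1h$, with $C_1$ to be chosen. The constants $C$ below
do not depend on $C_1$. Put $\varphi_0(\mu)=\mathbf 1_{\mu<\lambda'}$,
$\varphi_1(\mu)=(\lambda-\mu)\varphi_0(\mu)$ and $\mathcal N=[1;\varphi_0]$.

In a box, take $w\in D$ and a real solution of $L_{k,w}\psi=\mu\psi$ with
$0\leq\mu\leq\beta$. Set $\Psi=\chi W_k(\tilde\chi\psi\otimes\mathsf g_w)$,
regarded as a function on $\Omega$. We claim that
\begin{equation}\label{e:trial}
\langle(\lambda-H^h/h)\Psi,\Psi\rangle
=(\lambda-\mu)\|\chi_w\psi\|^2+\OO(h)\|\psi\|^2_{L^2(J)} .
\end{equation}
Indeed, $W_k^*\chi(\lambda-P)\chi W_k=\Op(a)$, where $a$ is real and even and
$a_0=f(p_{k,0})^2\chi^2(\lambda-p_{k,0})$. By \eqref{e:coh} and
\eqref{e:zero}, only $\Op_t(a_0)$ contributes beyond the stated error. On the
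support of $(1-f(p_{k,0})^2)\chi^2$, the symbol $p_{k,0}-\mu$ is elliptic, and
$(L_{k,w}-\mu)(\tilde\chi\psi)$ vanishes near $\supp\chi_w$. So a parametrix
allows us to drop the factor $f(p_{k,0})^2$, with an error
$\OO(h^\infty)\|\psi\|^2_{L^2(J)}$. The remaining operator is
$\chi_w(\lambda-L_{k,w})\chi_w+\OO(h)$, and \eqref{e:IMS1} gives
\eqref{e:trial}.

Define
\[
\rho_\alpha=\frac1{2\pi h}\sum_k\int_D\int\varphi_0(\mu)\,
|\Psi\rangle\langle\Psi|\,d\varpi\,dw,\qquad\rho=\sum_{\alpha\geq1}\rho_\alpha .
\]
As $\tilde\chi\varphi_0(L_{k,w})\tilde\chi\leq1$, we have
$\rho_\alpha\leq\chi WW^*\chi\leq(1+h)\chi_\alpha^2$. Thus
$0\leq\rho\leq1+h$, and \eqref{e:trial} and \eqref{e:box} give
\[
(1+h)R^h(\lambda)\geq\Tr\big(\rho(\lambda-H^h/h)\big)
\geq[1-\chi_0^2;\varphi_1]-Ch\mathcal N .
\]

On $\bar\Omega_1$, write $\chi_0^2$ as a finite sum of squares of smooth
functions, each supported in $\{b\geq\beta'\}$ and in a box of $\Omega$. Apply
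\eqref{e:IMS1} to each of them, on every component of
$(\{w\}\times J)\cap\Omega_1$. The left side is non-positive, so
$[\chi_0^2;\varphi_1]\leq Ch\mathcal N$. Since
$[1;\varphi_1]=\mathcal R^h(\lambda')+C_1h\mathcal N$, we conclude that
\[
(1+h)R^h(\lambda)\geq\mathcal R^h(\lambda')+(C_1-C)h\mathcal N .
\]
As $\mathcal R^h(\lambda')\leq\beta\mathcal N$, the choice $C_1=C+\beta$ gives
$R^h(\lambda)\geq\mathcal R^h(\lambda')$.

\subsection{The upper bound in Theorem~\ref{t:riesz}}
Now let $\lambda'=\lambda+C_1h$. Let $\psi_0,\ldots,\psi_{N-1}$ be orthonormal
eigenfunctions for the eigenvalues of $H^h$ below $\lambda h$. By
\eqref{e:IMS}, and by \eqref{e:lb} for the term with $\chi_0$,
\begin{equation}\label{e:up1}
R^h(\lambda)+C_1hN\leq\sum_{\alpha\geq1}\sum_n
\langle(\lambda'-H^h/h)\chi_\alpha\psi_n,\chi_\alpha\psi_n\rangle+ChN .
\end{equation}
Fix a box. By \eqref{e:W2},
$\lambda'-P\leq(\lambda'-P)f(P)^2\equiv\sum_kW_k(\lambda'-P_k)W_k^*$.

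We first remove the term $\eps p_{k,1}$ from $p_k$. Since $p_{k,1}$ is odd in
$\tau$, Whitney's theorem gives $p_{k,1}=\tau\,r(t,p_{k,0},w)$ with $r$ smooth
on $\RR^4$. The function
\[
c(v,w)=-\frac12\int_0^tr\big(t',p_{k,0}(v,w),w\big)\,dt'
\]
is even in $\tau$ and solves $\{p_{k,0},c\}=-p_{k,1}$. Multiply it by an even
cut-off equal to $1$ near $Z=\{(w,t)\in\supp\chi,\ \tau^2\leq M\}$, and put
$T_k=e^{-i\Op c}W_k^*\chi$. The symbol of $T_k$ decreases rapidly in $\tau$,
and its coefficients are supported in $Z$. So (c) gives
\[
\chi(\lambda'-P)\chi\leq\sum_kT_k^*\big(\lambda'-\Op(p_{k,0})\big)T_k+Ch .
\]
Put $\phi_{n,k,w}=\tilde\chi\,\langle T_k\psi_n,\mathsf g_w\rangle_y\in L^2(J)$.
The Weyl and anti-Wick quantizations of $b(\cdot,t)$ differ by $\OO(h)$. By
the support property of $T_k$, inserting $\tilde\chi$ and restricting $w$ to
$D$ costs $\OO(h^\infty)$. Therefore
\begin{equation}\label{e:up2}
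\langle(\lambda'-P)\chi\psi_n,\chi\psi_n\rangle\leq\frac1{2\pi h}\sum_k\int_D
\langle(\lambda'-L_{k,w})\phi_{n,k,w},\phi_{n,k,w}\rangle\,dw+Ch .
\end{equation}

We have $T_kT_k^*\equiv\Op(a)$, where $a$ is real and even and
$a_0=f(p_{k,0})^2\chi^2$. Since $\chi^2-a_0$ is the square of a real symbol,
$\Op_t(a_0)\leq\chi_w^2+Ch$. Bessel's inequality and \eqref{e:coh} give
\[
\sum_n|\phi_{n,k,w}\rangle\langle\phi_{n,k,w}|
\leq\tilde\chi\big(\chi_w^2+\eps\Op_t(a_1)+Ch\big)\tilde\chi .
\]
The operator $\tilde\chi(\lambda'-L_{k,w})_+\tilde\chi$ is non-negative, of
trace class, and has a real symmetric kernel. So, by \eqref{e:zero},
\[
\sum_n\langle(\lambda'-L_{k,w})\phi_{n,k,w},\phi_{n,k,w}\rangle
\leq\Tr\big((\chi_w^2+Ch\tilde\chi^2)(\lambda'-L_{k,w})_+\big).
\]
Combining this with \eqref{e:up1}, \eqref{e:up2} and \eqref{e:box}, we obtain
\[
R^h(\lambda)+C_1hN\leq(1+Ch)\mathcal R^h(\lambda')+ChN .
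\]
Take $C_1=C$. Since $(1+Ch)(\lambda'-\mu)_+\leq(\lambda'+C\beta'h-\mu)_+$ for
$\mu\geq0$, Theorem~\ref{t:riesz} follows. \qed

\subsection{Proof of Theorem~\ref{t:low}}
A test function of width $h^{1/4}$ at a minimum point of $b$ shows that
$\Lambda^h\leq b_0+Ch^{1/2}<\beta$. Since $\mathcal R^h(\Lambda^h)=0$,
Theorem~\ref{t:riesz} gives $R^h(\Lambda^h-Ch)=0$. This is the lower bound.

Choose $X$ and a compactly supported function whose Rayleigh quotient for
$L_{0,X}$ is at most $\Lambda^h+h$. Split it by the IMS formula with the
functions $\chi_\alpha\circ\gamma_X$, separating the successive passages
through each box. One of the pieces has quotient at most $\Lambda^h+Ch$. It
does not come from $\chi_0$, on whose support $b\geq\beta'$. So there are a
box $D\times J$, a point $w_0$ in a fixed compact subset of $D$, and a
normalized $\phi\in C_c^\infty(J)$, such that
\[
q(w)=\langle L_{0,w}\phi,\phi\rangle-\Lambda^h
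\]
satisfies $q(w_0)\leq Ch$. The function $q$ is non-negative on $D$ and has
uniformly bounded second derivatives. Hence $|\nabla q(w_0)|\leq Ch^{1/2}$ and
$q(w)\leq C(h+|w-w_0|^2)$.

Let $C_2h\leq\delta\leq1/C_2$, with $C_2$ large. Then $q\leq\delta$ on a disc
of area $c_1\delta$, with $c_1>0$ fixed. On that disc
\[
\Tr\big(\mathbf 1_J(\Lambda^h+2\delta-L_{0,w})_+\big)\geq2\delta-q(w)\geq\delta .
\]
By \eqref{e:box} and Theorem~\ref{t:riesz},
\[
R^h(\Lambda^h+3\delta)\geq\mathcal R^h(\Lambda^h+2\delta)\geq\frac{c_1\delta^2}{2\pi h}.
\]
By the lower bound, each term of the sum $R^h(\Lambda^h+3\delta)$ is at most
$4\delta$. So $H^h$ has at least $c_1\delta/(8\pi h)$ eigenvalues below
$h(\Lambda^h+3\delta)$. It remains to take for $\delta$ a large multiple of
$(m+1)h$. \qed

\appendix
\section{Action-angle variables in a simple well}

Identify $v=(t,\tau)$ with $t+i\tau=|v|e^{i\vartheta}$, and let $\bar a$ be the
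angular mean of a function $a$. Set
\begin{equation}\label{e:K}
\mathcal Ka(v)=\frac1{2\pi}\int_0^{2\pi}(s-\pi)\,a(e^{is}v)\,ds,
\qquad\text{so that}\quad\partial_\vartheta\mathcal Ka=a-\bar a .
\end{equation}
The operator $\mathcal K$ preserves smoothness and reverses the parity in
$\tau$, and $\mathcal Ka(0)=0$.

Let $Y$ be a manifold, possibly with boundary. Let $p_0(v,\omega)<\beta_1$ be a
smooth function on an open subset of $\RR^2\times Y$. We call it a
\emph{simple well} if the sets $\{p_0\leq\lambda\}$, $\lambda<\beta_1$, are
compact, and each $p_0(\cdot,\omega)$ has at most one critical point, which is
non-degenerate. Its \emph{energy function}
$E(I,\omega)\geq\min p_0(\cdot,\omega)$ is defined by
\[
\operatorname{Area}\{v:p_0(v,\omega)\leq E(I,\omega)\}=\pi I .
\]
The next statement is a global form, with parameters, of the isochore Morse
lemma of Colin de Verdi\`ere and Vey \cite{CV}.

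\begin{lem}\label{l:aa}
The function $E$ is smooth up to $I=0$, and $\partial_IE>0$. For
$\beta_2<\beta_1$ there is a smooth real family
$g_s\in C_c^\infty(\RR^2\times Y)$, $s\in[0,1]$, with the following property.
The time-one map $\kappa$ of its Hamiltonian flow in $v$ sends
$\{E(|v|^2,\omega)\leq\beta_2\}$ onto $\{p_0\leq\beta_2\}$, and
$p_0\circ\kappa=E(|v|^2,\omega)$ on the former set. If $p_0$ is even in
$\tau$, then $g_s$ can be chosen odd in $\tau$.
\end{lem}

\begin{proof}
All the constructions below depend smoothly on $\omega$, on the open set where
the well is not empty. Let $v_\omega$ be the minimum point and $m_\omega$ the
minimum value. Taylor's formula gives
$p_0(v_\omega+v)=m_\omega+\langle Q(v)v,v\rangle$, and $Q(v)^{1/2}v$ is a Morse
chart near $v_\omega$. Patch its Euler field with a multiple of $\nabla_vp_0$,
to get a vector field $\Xi$ on the well with $\Xi p_0=2(p_0-m_\omega)$. The
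flow of $\Xi$ extends the chart to a diffeomorphism of the well onto a disc, in
which $p_0=m_\omega+|v|^2$.

Let $\rho\,dv$ be the area form in this chart. By Whitney's theorem, $\bar\rho$
is a smooth function of $|v|^2$. Put $I=\int_0^{|v|^2}\bar\rho$. The map
\[
v\longmapsto(I/|v|^2)^{1/2}\,e^{i\mathcal K(\rho/\bar\rho)}\,v
\]
is smooth and sends circles centred at $0$ bijectively to such circles. By
\eqref{e:K}, its Jacobian is $\rho$. This proves the assertions on $E$. The
inverse of the composite chart is an area-preserving embedding $\kappa_\omega$
of a disc, with $p_0\circ\kappa_\omega=E(|v|^2,\omega)$. The matrix
$\Theta=d\kappa_\omega(0)$ is a multiple of $Q(0)^{-1/2}$, so it is positive
definite with determinant $1$.

The maps $v\mapsto sv_\omega+\Theta^sv$, followed by
$v\mapsto v_\omega+s^{-1}(\kappa_\omega(sv)-v_\omega)$, join the identity to
$\kappa_\omega$ through area-preserving embeddings of the disc. Reparametrize
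this path smoothly. Its velocity field is Hamiltonian, since the images are
simply connected. Normalize the Hamiltonian to vanish at the image of $0$, and
cut it off away from the trajectories of the compact set
$\{E(|v|^2,\omega)\leq\beta_2\}$. This gives $g_s$.

If $p_0$ is even in $\tau$, choose even cut-offs. Then all the maps commute
with $\tau\mapsto-\tau$. This reflection reverses the area form, so $g_s$ is
odd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, Le lemme de Morse isochore,
\emph{Topology} 18 (1979), 283--293.

\bibitem{De} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse
pour la $d''$-cohomologie, \emph{Ann. Inst. Fourier} 35 (1985), 189--229.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral Asymptotics in the
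Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{ES} L. Erd\H os, J. P. Solovej, Semiclassical eigenvalue estimates for
the Pauli operator with strong non-homogeneous magnetic fields II,
\emph{Comm. Math. Phys.} 188 (1997), 599--656.

\bibitem{HK} B. Helffer, Yu. A. Kordyukov, Eigenvalue estimates for a
three-dimensional magnetic Schr\"odinger operator, arXiv:1203.4021.

\bibitem{HK14} B. Helffer, Yu. A. Kordyukov, Semiclassical spectral asymptotics
for a magnetic Schr\"odinger operator with non-vanishing magnetic field,
arXiv:1311.6340.

\bibitem{HK2} B. Helffer, Yu. A. Kordyukov, Accurate semiclassical spectral
asymptotics for a two-dimensional magnetic Schr\"odinger operator,
arXiv:1312.5488.

\bibitem{HKRV} B. Helffer, Yu. Kordyukov, N. Raymond, S. V\~u Ng\d{o}c,
Magnetic wells in dimension three, \emph{Anal. PDE} 9 (2016), 1575--1608.

\bibitem{HM} B. Helffer, A. Mohamed, Semiclassical analysis for the ground
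state energy of a Schr\"odinger operator with magnetic wells,
\emph{J. Funct. Anal.} 138 (1996), 40--81.

\bibitem{HR} B. Helffer, D. Robert, Puits de potentiel g\'en\'eralis\'es et
asymptotique semi-classique, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 41
(1984), 291--331.

\bibitem{Iv} V. Ivrii, \emph{Microlocal Analysis and Precise Spectral
Asymptotics}, Springer, 1998.

\bibitem{Iv2} V. Ivrii, Spectral asymptotics for magnetic Schr\"odinger
operator, arXiv:1610.01824.

\bibitem{LSY} E. H. Lieb, J. P. Solovej, J. Yngvason, Asymptotics of heavy
atoms in high magnetic fields I, \emph{Comm. Pure Appl. Math.} 47 (1994),
513--591.

\bibitem{Ma} P. Maraner, Quantum charged spinning particles in a strong
magnetic field (a quantal guiding center theory), arXiv:hep-th/9609042.

\bibitem{Mo} L. Morin, A semiclassical Birkhoff normal form for constant-rank
magnetic fields, arXiv:2005.09386.

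\bibitem{No} T. G. Northrop, \emph{The Adiabatic Motion of Charged Particles},
Interscience, 1963.

\bibitem{PST} G. Panati, H. Spohn, S. Teufel, Space-adiabatic perturbation
theory, \emph{Adv. Theor. Math. Phys.} 7 (2003), 145--204.

\bibitem{RV} N. Raymond, S. V\~u Ng\d{o}c, Geometry and spectrum in 2D magnetic
wells, \emph{Ann. Inst. Fourier} 65 (2015), 137--169.

\bibitem{We} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian
plus a potential, \emph{Duke Math. J.} 44 (1977), 883--892.

\end{thebibliography}

\end{document}
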